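\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fqk}{\mathbb{F}_{q^k}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\done}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Chevalley--Warning Proof Of The Mirror Congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wan proved that a Calabi-Yau hypersurface in the Dwork family and its mirror
have the same number of $\fq$-rational points modulo $q$. We give a short
proof which uses no Gauss sums, no Stickelberger theorem and no $p$-adic or
$\ell$-adic cohomology. A pigeonhole argument on multinomial coefficients
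makes the Chevalley--Warning method work modulo $q$. The two varieties can then
be compared one monomial at a time, without computing either number of points.
\end{abstract}

\tableofcontents

\section{Introduction}

In this section, we recall the arithmetic mirror theorem of Wan \cite{W2},
review its known proofs, and explain how the present one differs.

Fix an integer $n\geq 2$, a finite field $\fq$ with $q=p^r$ elements, where $p$
is prime, and a parameter $\lambda\in\fq$. The Dwork hypersurface
$X_\lambda\subset\PP^n$ has the equation
$$f=x_1^{n+1}+\cdots+x_{n+1}^{n+1}+\lambda x_1\cdots x_{n+1}=0.$$
Let $v_1,\dots,v_n$ be the standard basis of $\Z^n$ and put
$v_{n+1}=-(v_1+\cdots+v_n)$. Write $\Delta$ for the simplex with vertices
$v_1,\dots,v_{n+1}$, and $\PP_\Delta$ for its projective toric variety. The
{\bf singular mirror} $Y_\lambda$ is the closure in $\PP_\Delta$ of the
hypersurface
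$$g=x_1+\cdots+x_n+\frac{1}{x_1\cdots x_n}+\lambda=0$$
in $\G_m^n$. When $X_\lambda$ is smooth and $W_\lambda$ is a smooth crepant
resolution of $Y_\lambda$ over $\fq$, one calls $(X_\lambda,W_\lambda)$ a
{\bf strong mirror pair}.

By Dwork's theorem \cite{Dw}, the zeta function of a scheme $V$ of finite type
over $\fq$ is a finite product
$$Z(V,T)=\exp\Big(\sum_{k\geq1}\#V(\fqk)\frac{T^k}{k}\Big)
=\prod_i(1-\alpha_iT)^{\pm1},$$
with algebraic integers $\alpha_i\in\C_p$. Keeping only the factors with
$0\leq\ord_q\alpha_i<1$ gives its slope $[0,1)$ part $Z_{[0,1)}(V,T)$.

We prove the following statement, which contains the main theorem of \cite{W2}
(Theorem 1.1 there) and its extension to singular fibres (Theorem 6.1 there).

\begin{theorem}[Wan]\label{main}
{\rm (i)} For every $\lambda\in\fq$ and all $k\geq1$,
$$\#X_\lambda(\fqk)\equiv\#Y_\lambda(\fqk)\pmod{q^k}.$$
Equivalently, $Z_{[0,1)}(X_\lambda,T)=Z_{[0,1)}(Y_\lambda,T)$.

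{\rm (ii)} Suppose that $X_\lambda$ is smooth, or just that $g=0$ is smooth in
$\G_m^n$. For every smooth crepant resolution $W_\lambda$ of $Y_\lambda$ over
$\fq$ and all $k\geq1$,
$$\#Y_\lambda(\fqk)\equiv\#W_\lambda(\fqk)\pmod{q^k}.$$
Equivalently, $Z_{[0,1)}(Y_\lambda,T)=Z_{[0,1)}(W_\lambda,T)$.
\end{theorem}

Several proofs are known. Wan expresses the numbers of zeros of $f$ and of $g$
through Gauss sums, evaluates the trivial terms, and estimates the unmatched
terms by Stickelberger's theorem. He then counts the boundary of $Y_\lambda$
face by face and treats $\lambda=0$ separately. Fu and Wan \cite{FW} compare a
smooth Calabi-Yau variety with its quotient by a finite group, using
crystalline cohomology. Berthelot, Bloch and Esnault
\cite[Corollary 6.12]{BBE} allow singular varieties, for groups of order prime
to $p$, using rigid and Witt vector cohomology. Chatzistamatiou \cite{Ch}
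deduces the theorem, for smooth $X_\lambda$ and $p\nmid n+1$, from a
decomposition of Chow motives. These later arguments prove more in other
directions. Wan's is the most elementary one that we have found in the
literature.

Our argument starts from the fact that $X_\lambda$ and $Y_\lambda$ are cut out
by the same linear form $L$. Modulo $p$, the condition $L\neq0$ is detected by
$L^{q-1}$, a combination of monomials of degree exactly $q-1$.
Lemma \ref{key} says that such monomials still suffice modulo $q$, if we take
their Teichm\"uller lifts and allow Frobenius twists. Its proof needs only
Legendre's formula for $\ord_p(N!)$ and the pigeonhole principle. Each of these
monomials contributes the same amount modulo $q$ on the two sides, and (i)
follows. No boundary strata are counted, and neither $\lambda=0$ nor
$p\mid n+1$ is a special case.

The underlying method is that of Chevalley and Warning \cite{Wa}. Lifting it to
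characteristic zero and estimating multinomial coefficients is an idea from
Wan's earlier paper \cite{W1}. The remark on positive multiples of $q-1$ which
ends the proof of Lemma \ref{mono} also occurs in \cite[Lemma 5.2]{W2}. What we
add is the pigeonhole proof of Lemma \ref{key}, which takes over the role of
Stickelberger's theorem, and the direct comparison of affine cones in
Section 3. Sections 4 and 5 prove (ii) and the statements on zeta functions.
The arguments there are standard and are credited where they appear. For basic
facts on toric varieties we refer to \cite{Fu}.

\section{A counting formula via multinomial coefficients}

Let $R$ be the ring of integers of the unramified extension of $\Q_p$ of degree
$r$, so that $R/pR=\fq$. Let $\chi:\fq\to R$ be the Teichm\"uller lift. It is
multiplicative, $\chi(0)=0$, and $\chi(a)$ reduces to $a$ modulo $p$. For
$y\in\fq^m$ and $d\in\Z_{\geq0}^m$, we write $y^d=\prod_i y_i^{d_i}$, with
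$0^0=1$, and $|d|=\sum_i d_i$.

\begin{lemma}\label{key}
Let $L(y)=\sum_i a_iy_i$ be a linear form on $\fq^m$. Modulo $q$, the indicator
function of the set $\{L\neq0\}$ is an $R$-linear combination of the functions
$$y\longmapsto\chi(y^d)^{p^j},\qquad |d|=q-1,\quad 1\leq j\leq r.$$
\end{lemma}

{\bf Proof}. Put $E=q(q-1)$. For $z\in R$, the power $z^E$ is $1$ modulo $q$ if
$z$ is a unit, and $0$ modulo $q$ otherwise. The indicator function is
therefore congruent modulo $q$ to
$$\Big(\sum_i\chi(a_iy_i)\Big)^E
=\sum_{|b|=E}\binom{E}{b}\chi(a^b)\chi(y^b),\qquad
\binom{E}{b}=\frac{E!}{\prod_i b_i!}.$$
By Legendre's formula,
$$\ord_p\binom{E}{b}=\sum_{j\geq1}c_j,\qquad
c_j=\Big\lfloor\frac{E}{p^j}\Big\rfloor
-\sum_i\Big\lfloor\frac{b_i}{p^j}\Big\rfloor\geq0.$$
Consider a term with $q\nmid\binom{E}{b}$. Fewer than $r$ of the $c_j$ are
non-zero. Hence one of the $r$ disjoint pairs $(c_j,c_{j+r})$, $1\leq j\leq r$,
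is $(0,0)$. Fix such a $j$.

Since $p^j$ divides $E$, the equation $c_j=0$ forces $p^j$ to divide every
$b_i$. Write $b_i=p^j(s_i+qt_i)$ with $0\leq s_i<q$, and put $d_i=s_i+t_i$.
Then $y^b=(y^d)^{p^j}$ on $\fq^m$, because $y_i^q=y_i$. The equation
$c_{j+r}=0$ says that
$$\sum_i t_i=\Big\lfloor\frac{q-1}{p^j}\Big\rfloor=\frac{q}{p^j}-1.$$
Consequently $|d|=E/p^j-(q-1)\sum_i t_i=q-1$, and the term has the required
form. \done

\section{The congruence for the singular mirror}

In this section, we apply Lemma \ref{key} to the linear form
$$L(y)=\lambda y_0+y_1+\cdots+y_{n+1}.$$

We first recall the equations of $Y_\lambda$. Any $n$ of the $v_i$ form a basis
of $\Z^n$, so joining the origin to the facets cuts $\Delta$ into unimodular
simplices. The homogeneous coordinate ring of $\PP_\Delta$ is thus generated by
$y_0=x_0$ and $y_i=x_0x^{v_i}$ ($1\leq i\leq n+1$), where $x_0$ records the
degree. This identifies $\PP_\Delta$ with the hypersurface
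$y_0^{n+1}=y_1\cdots y_{n+1}$ in $\PP^{n+1}$. On the torus $y_0\neq0$ we have
$g=L/y_0$, and $L$ does not vanish identically on any boundary divisor
$y_0=y_i=0$. So $Y_\lambda$ is the hyperplane section $L=0$ of $\PP_\Delta$.

Now let
$$C=\{y\in\fq^{n+2}: y_0^{n+1}=y_1\cdots y_{n+1}\},$$
and define $\phi:\fq^{n+1}\to C$ by
$$\phi(x)=(x_1\cdots x_{n+1},\,x_1^{n+1},\dots,x_{n+1}^{n+1}).$$
Since $f=L\circ\phi$, passing to affine cones gives
\begin{equation}\label{cones}
\begin{aligned}
1+(q-1)\,\#X_\lambda(\fq)&=\#\{x\in\fq^{n+1}:L(\phi(x))=0\},\\
1+(q-1)\,\#Y_\lambda(\fq)&=\#\{y\in C:L(y)=0\}.
\end{aligned}
\end{equation}

\begin{lemma}\label{mono}
Let $h(y)=\chi(y^d)^{p^j}$, where $j\geq0$ and either $d=0$ or $|d|=q-1$. Then
\begin{equation}\label{sums}
\sum_{x\in\fq^{n+1}}h(\phi(x))\equiv\sum_{y\in C}h(y)\pmod q.
\end{equation}
\end{lemma}

{\bf Proof}. The exponent of $x_i$ in $\phi(x)^d$ is $m_i=d_0+(n+1)d_i$.

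Suppose that some $m_i$ is zero, so that $d_0=d_i=0$. The summand on the left
does not depend on $x_i$, which takes $q$ values. The summand on the right does
not depend on $(y_0,y_i)$. Once the other coordinates are fixed, this pair also
takes $q$ values, since $y_0^{n+1}=cy_i$ has exactly $q$ solutions for each
$c\in\fq$, including $c=0$. Both sums are therefore divisible by $q$.

Suppose next that all $m_i$ are positive. Then $d_0>0$, or else
$d_1,\dots,d_{n+1}$ are all positive. A point of $C$ with a zero coordinate has
$y_0=0$ and also $y_i=0$ for some $i\geq1$, so $h$ vanishes there. We may thus
restrict the two sums to the groups
$$(\fq^*)^{n+1}\qquad\text{and}\qquad C^*=C\cap(\fq^*)^{n+2},$$
on which $h\circ\phi$ and $h$ are characters. Both groups have order
$(q-1)^{n+1}$. The sums are equal, provided that the two characters are both
trivial or both non-trivial.

If $h$ is trivial, so is $h\circ\phi$. Conversely, if $h\circ\phi$ is trivial,
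then $m_1,\dots,m_{n+1}$ are positive multiples of $q-1$. Their sum is
$(n+1)|d|=(n+1)(q-1)$, so each of them equals $q-1$. It follows that
$d_1=\cdots=d_{n+1}$, and on $C^*$ we get
$$y^d=y_0^{d_0}(y_1\cdots y_{n+1})^{d_1}=y_0^{m_1}=1.$$
Thus $h$ is trivial too. \done

\begin{theorem}\label{XY}
For every $\lambda\in\fq$, one has
$\#X_\lambda(\fq)\equiv\#Y_\lambda(\fq)\pmod q$.
\end{theorem}

{\bf Proof}. By Lemma \ref{key}, the indicator function of $\{L=0\}$ is
congruent modulo $q$ to an $R$-linear combination of the functions $h$ in
Lemma \ref{mono}. Hence it satisfies (\ref{sums}). The two integers in
(\ref{cones}) are therefore congruent modulo $q$, and we can cancel the factor
$q-1$. \done

\section{Rational points on the smooth mirror}

A subdivision of the fan of $\PP_\Delta$ defines a proper birational toric
morphism $\pi:P\to\PP_\Delta$. The resolution used in \cite{W2} is
$\pi^{-1}(Y_\lambda)$ for a suitable subdivision, and the proof there quotes a
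stratification of the fibres by affine spaces. It is enough to count torus
orbits. See \cite{CMM} for a general study of such fibres.

\begin{lemma}\label{fibre}
For any subdivision and any $y\in\PP_\Delta(\fq)$, the number of
$\fq$-rational points of $\pi^{-1}(y)$ is $1$ modulo $q$. In particular,
$$\#\pi^{-1}(Y_\lambda)(\fq)\equiv\#Y_\lambda(\fq)\pmod q.$$
\end{lemma}

{\bf Proof}. Let $y$ lie in the orbit $O_\sigma$ of the cone $\sigma$. The
preimage of $O_\sigma$ is the disjoint union of the orbits $O_\tau$, where
$\tau$ runs over the cones of the subdivision whose relative interiors
partition that of $\sigma$. We have
$O_\tau={\rm Hom}(\tau^\perp\cap\Z^n,\G_m)$, and the map $O_\tau\to O_\sigma$ is
restriction to the direct summand $\sigma^\perp\cap\Z^n$. It is thus a product
projection with fibre $\G_m^{\dim\sigma-\dim\tau}$. Modulo $q$, we obtain
$$\#\pi^{-1}(y)(\fq)=\sum_\tau(q-1)^{\dim\sigma-\dim\tau}
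\equiv\sum_\tau(-1)^{\dim\sigma-\dim\tau}=1.$$
The last equality is the additivity of the compactly supported Euler
characteristic, whose value on an open $i$-cell is $(-1)^i$. \done

This proves the congruence for toric resolutions. To reach an arbitrary crepant
resolution one needs two standard facts, which \cite{W2} uses as background: a
toric crepant resolution exists, and the number of points does not depend on
the crepant resolution. We include their proofs, since they are needed in
characteristic $p$. The first is Batyrev's construction \cite{Ba1} with the
triangulation from \cite{KKMS}. The second is the volume argument of Weil
\cite{We} and Batyrev \cite{Ba2}.

By Section 3, $Y_\lambda$ is a hypersurface of degree $n+1$ in
$\{L=0\}\cong\PP^n$, with affine equation $x_1\cdots x_n\,g=0$. Its dualizing
sheaf is therefore generated by the residue $\omega$ of
$$\Omega=\frac{dx_1\wedge\cdots\wedge dx_n}{x_1\cdots x_n\,g}.$$
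A smooth crepant resolution is a proper birational morphism $W\to Y_\lambda$
such that $W$ is smooth and $\omega$ extends to a nowhere vanishing regular
form on $W$.

\begin{lemma}\label{crepant}
Suppose that $g=0$ is smooth in $\G_m^n$, as is the case when $X_\lambda$ is
smooth. Then:

{\rm (a)} for some subdivision, $\pi^{-1}(Y_\lambda)$ is a smooth crepant
resolution of $Y_\lambda$;

{\rm (b)} all smooth crepant resolutions of $Y_\lambda$ over $\fq$ have the
same number of $\fq$-rational points.
\end{lemma}

{\bf Proof}. At a singular point of $g=0$, the equations
$x_i\,\partial g/\partial x_i=0$ show that the $n+1$ monomials $x^{v_i}$ have a
common value $\zeta$. Then $\zeta^{n+1}=1$ and $\lambda=-(n+1)\zeta$, which
makes $(\zeta^{-1}:1:\cdots:1)$ a singular point of $X_\lambda$. This justifies
the first sentence.

(a) The fan of $\PP_\Delta$ consists of the cones over the proper faces of
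$$\Delta^*=\{u\in\R^n:\langle u,v_i\rangle\geq-1\text{ for all }i\}.$$
In the coordinates $w_i=u_1+\cdots+u_i+i$, this is the simplex
$0\leq w_1\leq\cdots\leq w_n\leq n+1$. The hyperplanes $w_i\in\Z$ and
$w_i-w_j\in\Z$ cut it into unimodular simplices. Subdivide the fan by the cones
over the resulting simplices in the boundary of $\Delta^*$. The facets of
$\Delta^*$ have lattice distance one from the origin, so $P$ is smooth. Every
ray generator $u$ satisfies $\min_i\langle u,v_i\rangle=-1$, so $\pi^*y_0$ has
a simple zero on every boundary divisor of $P$. These zeros cancel the poles of
$dx_1\wedge\cdots\wedge dx_n/(x_1\cdots x_n)$. As $1/g=y_0/L$, the divisor of
$\Omega$ on $P$ is $-W$, where $W=\pi^{-1}(Y_\lambda)$.

On each orbit of $\PP_\Delta$, the equation $L=0$ defines a smooth divisor,
possibly empty. For the open orbit this is our hypothesis. Any other orbit is
open in a coordinate subspace, on which $L$ is a non-zero linear form. The maps
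$O_\tau\to O_\sigma$ are smooth, so $W$ also cuts each orbit of $P$ in a smooth
divisor. Hence $W$ is smooth. It contains no boundary divisor, so it is
birational to $Y_\lambda$. Finally, the residue of $\Omega$ along $W$ vanishes
nowhere.

(b) Two such resolutions are isomorphisms over a common dense open set
$U\subset Y_\lambda$. Let $W$ be either of them and let $K=\fq((t))$, with the
Haar measure giving $\fq[[t]]$ volume one. The form $\omega$ defines a measure
$|\omega|$ on $W(K)$, and $W(K)=W(\fq[[t]])$ by properness. By Hensel's lemma,
local coordinates identify the points reducing to a given point of $W(\fq)$
with $(t\fq[[t]])^{n-1}$. This set has volume $q^{1-n}$, because $\omega$
vanishes nowhere. Subvarieties of smaller dimension have measure zero. Thus
$$\#W(\fq)=q^{n-1}\int_{U(K)}|\omega|,$$
and the right side is the same for both resolutions. \done

\section{Consequences for zeta functions}

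The hypotheses of Theorem \ref{main} are preserved by extension of the ground
field. Applied over $\fqk$, Theorem \ref{XY} gives the congruence in (i), and
Lemmas \ref{fibre} and \ref{crepant} give the congruence in (ii). The next
lemma translates them into statements about slopes, and so completes the proof
of Theorem \ref{main}. Its argument goes back to Ax \cite{Ax} and is also used
in \cite{FW}.

\begin{lemma}
Let $V$ and $V'$ be schemes of finite type over $\fq$, and put
$D_k=\#V(\fqk)-\#V'(\fqk)$. Then $q^k$ divides $D_k$ for all $k\geq1$ if and
only if $Z_{[0,1)}(V,T)=Z_{[0,1)}(V',T)$.
\end{lemma}

{\bf Proof}. Write $Z(V,T)/Z(V',T)=\prod_i(1-\beta_iT)^{-n_i}$, with distinct
non-zero $\beta_i$ and non-zero integers $n_i$. The slope $[0,1)$ parts agree
exactly when $\ord_q\beta_i\geq1$ for all $i$. In that case
$D_k=\sum_i n_i\beta_i^k$ is divisible by $q^k$. Conversely, if $q^k$ divides
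$D_k$ for all $k$, then the series
$$\sum_{k\geq1}D_kT^k=\sum_i\frac{n_i\beta_iT}{1-\beta_iT}$$
converges on the disc $\ord_qT>-1$. None of the poles $1/\beta_i$ can lie in
this disc, so $\ord_q\beta_i\geq1$ for all $i$. \done

\begin{thebibliography}{99}

\bibitem{Ax} J. Ax, Zeroes of polynomials over finite fields,
Amer. J. Math. 86 (1964), 255--261.

\bibitem{Ba1} V. Batyrev, Dual polyhedra and mirror symmetry for Calabi-Yau
hypersurfaces in toric varieties, J. Algebraic Geom. 3 (1994), 493--535.

\bibitem{Ba2} V. Batyrev, Birational Calabi-Yau $n$-folds have equal Betti
numbers, in: New Trends in Algebraic Geometry, London Math. Soc. Lecture Note
Ser. 264, Cambridge Univ. Press, 1999, 1--11.

\bibitem{BBE} P. Berthelot, S. Bloch and H. Esnault, On Witt vector cohomology
for singular varieties, Compos. Math. 143 (2007), 363--392;
arXiv:math/0510349.

\bibitem{CMM} M. A. de Cataldo, L. Migliorini and M. Musta\c{t}\u{a},
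The combinatorics and topology of proper toric maps, arXiv:1407.3497.

\bibitem{Ch} A. Chatzistamatiou, First coniveau notch of the Dwork family and
its mirror, arXiv:0804.2472.

\bibitem{Dw} B. Dwork, On the rationality of the zeta function of an algebraic
variety, Amer. J. Math. 82 (1960), 631--648.

\bibitem{FW} L. Fu and D. Wan, Mirror congruence for rational points on
Calabi-Yau varieties, arXiv:math/0503703.

\bibitem{Fu} W. Fulton, Introduction to Toric Varieties, Ann. of Math. Studies
131, Princeton Univ. Press, 1993.

\bibitem{KKMS} G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat,
Toroidal Embeddings I, Lecture Notes in Math. 339, Springer, 1973.

\bibitem{W1} D. Wan, A Chevalley-Warning approach to $p$-adic estimates of
character sums, Proc. Amer. Math. Soc. 123 (1995), 45--54.

\bibitem{W2} D. Wan, Mirror symmetry for zeta functions, arXiv:math/0411464.

\bibitem{Wa} E. Warning, Bemerkung zur vorstehenden Arbeit von Herrn Chevalley,
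Abh. Math. Sem. Univ. Hamburg 11 (1935), 76--83.

\bibitem{We} A. Weil, Adeles and Algebraic Groups, Progress in Math. 23,
Birkh\"auser, 1982.

\end{thebibliography}

\end{document}
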